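\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Log-concavity preserving Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generators of all sub-Markov semigroups on an open convex
subset of $\R^n$ that preserve log-concavity, assuming only continuity at time
zero. There are no jumps, and for $n\geq2$ the diffusion matrix belongs to an
explicit family of quadratic polynomials. On $\R^n$ the only Markov examples
are the Ornstein--Uhlenbeck semigroups. For $n\geq 2$, a bounded domain carries
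a non-deterministic Markov example if and only if it is an ellipsoid. One such
example is the heat semigroup of the sphere, acting on functions of some of the
ambient coordinates.
\end{abstract}

\maketitle

\section{Introduction}

A semigroup $(P_t)$ acting on functions on a convex set $\Omega\subset\R^n$ is
called log-concavity preserving if $P_tf$ is log-concave whenever $f$ is. The
basic example is the Dirichlet heat semigroup, by the theorems of Pr\'ekopa
\cite{P} and of Brascamp and Lieb \cite{BL}. The property yields log-concavity
of ground states and of survival probabilities, and it underlies the
construction of contracting transport maps in \cite{KM}. It is therefore
natural to ask which other semigroups have it.

Many sufficient conditions are known, see \cite{Kor} and \cite{GK} for maximum
principle methods, \cite{CQS} for the Ornstein--Uhlenbeck operator in a convex
domain, and \cite{ET2} for bond prices in one-dimensional models with a concave
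diffusion coefficient. In the converse direction, Kolesnikov \cite{Kol} proved
that a smooth diffusion on all of $\R^n$ preserves log-concavity only if its
diffusion matrix is constant and its drift is affine. Ishige, Salani and
Takatsu \cite{IST} added a zero-order term, and showed that the operators which
preserve log-concavity on $\R^n$ do so on every convex domain. Ishige, Takatsu
and Tokunaga \cite{ITT} proved that the Dirichlet heat flow on a Riemannian
manifold preserves no concavity property along geodesics unless the curvature
vanishes, and they pointed out that other notions of concavity might behave
differently. All these results start from a differential operator with regular
coefficients. To our knowledge, no classification was available on a general
convex domain, even for smooth diffusions, or for general Markov processes,
even on $\R^n$.

Our main contribution is a classification of the generators on an arbitrary
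open convex set. Jumps, killing and degeneracy are all allowed, and the
existence of a generator is proved rather than assumed. We single out a class
of differential operators
\begin{equation}\label{L}
Lf=\sum_{i,j=1}^n a_{ij}(x)f_{x_ix_j}+b(x)\cdot\nabla f-V(x)f,
\end{equation}
called admissible, and we show in Theorem~\ref{main} that
\[
\left\{\begin{array}{c}(P_t)\mbox{ preserves}\\ \mbox{log-concavity}
\end{array}\right\}\implies
\left\{\begin{array}{c}(P_t)\mbox{ has an}\\ \mbox{admissible}\\
\mbox{generator }L\end{array}\right\}\implies
\left\{\begin{array}{c}\mbox{the Dirichlet}\\ \mbox{semigroup of }L\\
\mbox{preserves}\\ \mbox{log-concavity}\end{array}\right\}.
\]
The answer is not the one suggested by the case $\Omega=\R^n$. For $n\geq2$ the
admissible diffusion matrices are
\begin{equation}\label{quad}
a(x)=A+x\otimes\ell+\ell\otimes x-\kappa\,x\otimes x,\qquad\kappa\geq0,
\end{equation}
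with $A$ a symmetric matrix and $\ell\in\R^n$. After conjugation of $L$ by an
exponential function, the drift is affine and the potential is convex. When $a$
is invertible, $a^{-1}$ is a metric of constant curvature $\kappa$. In
particular the heat flow on the sphere does preserve a form of log-concavity,
although by \cite{ITT} not the geodesic one. For Markov semigroups on $\R^n$,
and on bounded domains when $n\geq2$, we identify the semigroups themselves.

Once a generator is available, we obtain necessary conditions by
differentiating at time zero for initial data that are degenerate in one
direction. This is the method of locally convexity preserving operators of
Janson and Tysk \cite{JT}, applied to operators with jumps by Ekstr\"om and
Tysk \cite{ET1}; compare also \cite{Kol} and \cite{LM}. For sufficiency we use a
version of Korevaar's concavity maximum principle \cite{Kor}, see also
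\cite{ALL}. In our version the weight of the convex combination is perturbed
together with the points, which accommodates non-constant diffusion matrices.

The plan is as follows. Section~\ref{setting} contains the setting and the main
theorem. In Section~\ref{regularity} we construct the generator and exclude
jumps, and in Section~\ref{necessary} we show that the generator is admissible.
The admissible operators are computed in Section~\ref{characterization}, and
they are shown to preserve log-concavity in Section~\ref{sufficient}.
Section~\ref{markov} deals with Markov semigroups.

\section{The setting and the main result}\label{setting}

Let $\Omega\subset\R^n$, $n\geq1$, be non-empty, open and convex. By a
\emph{semigroup} on $\Omega$ we mean a family of positive Borel kernels
$P_t(x,dy)$, $t\geq0$, acting by $P_tf(x)=\int f(y)P_t(x,dy)$, with the
following properties.
\begin{itemize}
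\item[(A1)] $P_t(x,\Omega)\leq1$ for all $t$ and $x$.
\item[(A2)] $P_0$ is the identity and $P_{s+t}=P_sP_t$.
\item[(A3)] $P_tf(x)\to f(x)$ as $t\downarrow0$ for all $f\in C_c(\Omega)$ and
$x\in\Omega$.
\end{itemize}
The semigroup is \emph{Markov} if equality holds in (A1). It \emph{has generator}
$L$ if $(P_tf-f)/t\to Lf$ uniformly on $\Omega$ for every
$f\in C_c^\infty(\Omega)$. A function $f\geq0$ is log-concave if
\[f(\lambda x+(1-\lambda)y)\geq f(x)^\lambda f(y)^{1-\lambda},\qquad
x,y\in\Omega,\quad 0<\lambda<1.\]

\begin{definition}
A semigroup is log-concavity preserving if $P_tf$ is log-concave for all
$t\geq0$ and all log-concave $f\in C_c^\infty(\Omega)$.
\end{definition}

\begin{remark}
Let $U\subset\Omega$ be open and convex, and let $K\subset U$ be compact. There
is a log-concave $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$
near $K$: convolve the indicator of a convex neighborhood of $K$ with a
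log-concave mollifier, and use that convolution preserves log-concavity
\cite{P}. If $\psi$ is concave and bounded above on $U$, then $e^\psi1_U$ is a
bounded pointwise limit of functions $\chi_ke^{\psi_k}$, where the $\psi_k$ are
mollifications of $\psi$. Hence a log-concavity preserving semigroup maps
$e^\psi1_U$ to a log-concave function. We use this without further comment.
\end{remark}

In an operator of the form (\ref{L}) we always require that $a(x)$ is symmetric
and positive semi-definite and that $V\geq0$. We write $a[p]=p\cdot ap$,
$a:D^2f=\sum a_{ij}f_{x_ix_j}$, $e_p(x)=e^{p\cdot x}$, and
\[H(x,p)=\frac{Le_p(x)}{e_p(x)}=a(x)[p]+b(x)\cdot p-V(x).\]
The open ball with center $x$ and radius $r$ is denoted by $B(x,r)$.

\begin{definition}
An operator of the form (\ref{L}) is admissible if
\begin{itemize}
\item[(H)] for each $p\in\R^n$, the function $H(\cdot,p)$ is concave on
$\Omega$;
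\item[(T)] $a(x)[p]=a(y)[p]$ whenever $x,y\in\Omega$ and $p\cdot(x-y)=0$.
\end{itemize}
\end{definition}

Condition (T) says that the diffusion transversal to a line is constant along
that line. It is void if $n=1$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Every log-concavity preserving semigroup on $\Omega$ has a
generator, and this generator is an admissible operator.
\item[(ii)] Every admissible operator is the generator of a log-concavity
preserving semigroup, namely that of the corresponding diffusion killed at rate
$V$ and on leaving $\Omega$.
\end{itemize}
\end{theorem}

Part (i) is the combination of Theorems~\ref{reg} and \ref{nec}, and part (ii)
is Theorem~\ref{suff}.

\begin{remark}
The generator does not specify what happens at $\partial\Omega$, and two
different log-concavity preserving semigroups may share a generator, see the
end of Section~\ref{markov}. Apart from the Markov cases treated in that
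section, we do not classify the possible boundary conditions.
\end{remark}

\section{Regularity of the semigroup}\label{regularity}

Throughout this section $(P_t)$ is a log-concavity preserving semigroup.

\begin{theorem}\label{reg}
The semigroup has a generator $L$ of the form (\ref{L}) with continuous
coefficients, and
\begin{equation}\label{forward}
P_tf-f=\int_0^tP_sLf\,ds,\qquad f\in C_c^\infty(\Omega).
\end{equation}
Moreover, for all $x\in\Omega$ and $r>0$,
\begin{equation}\label{nojump}
P_t(x,\Omega\setminus B(x,r))=o(t)\quad\mbox{as }t\downarrow0.
\end{equation}
If the semigroup is Markov, then $V=0$.
\end{theorem}

We need two lemmas. For a compact set $K\subset\Omega$ and $r>0$, put
\[\ep(t)=\ep(t;K,r)=\sup_{s\leq t}\ \sup_{x\in K}\big(1-P_s(x,B(x,r))\big).\]
The \emph{$t$-chain} is the Markov chain $(X_k)$ with transition kernel $P_t$,
the missing mass being sent to an absorbing state at which all functions
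vanish.

\begin{lemma}\label{chain}
We have $\ep(t)\to0$ as $t\downarrow0$. If $\overline{B(c,3r)}\subset K$ and
$\ep(\delta)\leq1/8$, then the following hold.
\begin{itemize}
\item[(i)] $P_s(x,B(c,r))\leq(2\ep(\delta))^{3/2}$ for all $s\leq\delta$ and
all $x\in\Omega\setminus B(c,3r)$.
\item[(ii)] Let $0<t\leq\delta$ and $N=\lfloor\delta/t\rfloor$, and let $\tau$
be the exit time from $B(c,3r)$ of the $t$-chain started at $c$. Then
$\mathbb P(\tau>N)\geq1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be a closed cube contained in an open ball $B\subset\Omega$ of radius
at most $r/2$. By (A1) and (A3), $P_t1_B\to1$ at the vertices of $Q$, and by
log-concavity the convergence is uniform on $Q$. Since $B\subset B(x,r)$ for
$x\in Q$, and finitely many such cubes cover $K$, we get $\ep(t)\to0$.

For (i), put $u=P_s1_{B(c,r)}$ and $y=\lambda x+(1-\lambda)c$, where
$\lambda=2r/|x-c|\leq2/3$. The balls $B(y,r)$ and $B(c,r)$ are disjoint, so
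\[\ep(\delta)\geq u(y)\geq u(x)^\lambda u(c)^{1-\lambda}\geq\tfrac12u(x)^{2/3}.\]
For (ii) we argue as in Ottaviani's inequality. We have
$\mathbb P(X_N\in B(c,r))\geq7/8$. By (i) and the Markov property at $\tau$,
also $\mathbb P(X_N\in B(c,r),\,\tau\leq N)\leq1/8$.
\end{proof}

\begin{lemma}\label{rate}
Let $U$ be open, convex and bounded with $\overline U\subset\Omega$, let
$p\in\R^n$, and put
\[h_t(x,p)=\log P_t(e_p1_U)(x)-p\cdot x.\]
For each compact $K\subset U$ there is a constant $C$ such that
$|h_t(\cdot,p)|\leq Ct$ on $K$ for all small $t$.
\end{lemma}

\begin{proof}
The function $h_t=h_t(\cdot,p)$ is concave, with values in $[-\infty,\infty)$.
Choose $r$ such that $K'=\{\dist(\cdot,K)\leq6r\}\subset U$, and $\delta$ such
that $\ep(\delta;K',r)\leq1/8$. Let $t\leq\delta$, so that
$N=\lfloor\delta/t\rfloor\geq\delta/(2t)$.

Suppose that $h_t(x)\leq-m<0$ at some $x\in K$. Separating $x$ from the convex
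set $\{h_t>-m\}$, we find a ball $B(c,3r)\subset K'$, with $|c-x|=3r$, on which
$h_t\leq-m$. On this ball $P_t(e_p1_U)\leq e^{-m}e_p$. For the $t$-chain
started at $c$, Lemma~\ref{chain} therefore gives
\[\tfrac12e^{-3r|p|}e_p(c)\leq\mathbb E\big[e_p(X_N);\tau>N\big]\leq
e^{-Nm}e_p(c).\]
Hence $m\leq Ct$, which proves the lower bound.

Applied to $K'$, the lower bound gives $h_t\geq-C't$ on $K'$ for small $t$. Let
$x\in K$ and put $m=(h_t(x)-C't)/2$. By concavity, $h_t\geq m$ on $B(x,3r)$. If
$m>0$, then $g=e_p1_U$ satisfies $P_tg-g\geq m\inf_Ue_p$ on this ball. For the
$t$-chain started at $x$ we obtain
\[\sup_Ue_p\geq\mathbb E\,g(X_{\tau\wedge N})-g(x)
=\mathbb E\sum_{k<\tau\wedge N}(P_tg-g)(X_k)\geq\frac{mN}2\inf_Ue_p.\]
Again $m\leq Ct$, which proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
Lemma~\ref{rate} with $p=0$ shows that $1-P_t(x,U)=O(t)$ locally uniformly in
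$U$. Covering $K$ by cubes as above, we get $\ep(t;K,r)=O(t)$. Now let
$S\subset\Omega$ be compact, and cover it by finitely many balls $B(c_i,r')$
with $r'\leq r/4$ and $\overline{B(c_i,3r')}\subset\Omega$. If $B(c_i,r')$
meets $S\setminus B(x,r)$, then $|x-c_i|\geq3r'$. Thus Lemma~\ref{chain}(i)
yields
\begin{equation}\label{tail}
\sup_{x\in\Omega}P_t(x,S\setminus B(x,r))=O(t^{3/2}).
\end{equation}
Together with $\ep(t)\to0$, this implies that $P_tg\to g$ uniformly for every
$g\in C_c(\Omega)$. Hence $s\mapsto P_sg$ is uniformly continuous in the
supremum norm.

Fix $U$ as in Lemma~\ref{rate}, and for $x\in U$ define
$V_t(x)=(1-P_t(x,U))/t$,
\[b_t(x)=\frac1t\int_U(y-x)P_t(x,dy),\qquad
a_t(x)=\frac1{2t}\int_U(y-x)\otimes(y-x)P_t(x,dy).\]
We have
\begin{equation}\label{moments}
\frac{e^{h_t(x,p)}-1}t=\frac1t\int_U\big(e^{p\cdot(y-x)}-1\big)P_t(x,dy)-V_t(x).
\end{equation}
As $t\downarrow0$, the left-hand side and $V_t$ are bounded on compact subsets
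of $U$. Adding (\ref{moments}) for $p$ and $-p$, and using
$e^s+e^{-s}-2\geq s^2$, we see that the same is true of $a_t$. Since
$|e^s-1-s|\leq Cs^2$ for bounded $s$, it is then true of $b_t$. By
(\ref{tail}), for every $r>0$,
\[\frac1t\int_U|y-x|^3P_t(x,dy)\leq2r\tr a_t(x)+O(t^{1/2}).\]
Taylor's formula therefore shows that, for $f\in C^\infty(\Omega)$,
\begin{equation}\label{taylor}
\frac{P_t(f1_U)-f}t=a_t:D^2f+b_t\cdot\nabla f-V_tf+o(1)
\end{equation}
locally uniformly in $U$. With $f=e_p$ this becomes
\[h_t(\cdot,p)/t=a_t[p]+b_t\cdot p-V_t+o(1).\]

The functions $h_t(\cdot,p)/t$ are concave and locally uniformly bounded as
$t\downarrow0$, so they converge locally uniformly along subsequences. A
quadratic polynomial in $p$ is determined by finitely many of its values.
Hence every sequence tending to $0$ has a subsequence along which $a_t$, $b_t$
and $V_t$ converge locally uniformly in $U$ to continuous functions. By
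(\ref{tail}), the limits do not change if $U$ is enlarged. Exhausting $\Omega$
and taking a diagonal sequence $t_k\downarrow0$, we obtain an operator $L$ of
the form (\ref{L}) on $\Omega$.

Let $f\in C_c^\infty(\Omega)$. By (\ref{taylor}) near $\supp f$, and by
(\ref{tail}) elsewhere, $(P_{t_k}f-f)/t_k\to Lf$ uniformly on $\Omega$. With
$N=\lfloor t/t_k\rfloor$ we have
\[P_{Nt_k}f-f=t_k\sum_{j<N}P_{jt_k}\Big(\frac{P_{t_k}f-f}{t_k}\Big).\]
Since $Lf\in C_c(\Omega)$, letting $k\to\infty$ gives (\ref{forward}). It
follows that $(P_t)$ has generator $L$.

To prove (\ref{nojump}), cover $\Omega\setminus B(x,r)$ by the $2n$ convex sets
\[E=\{y\in\Omega:\pm(y_i-x_i)>r/(2\sqrt n)\}.\]
If such a set $E$ is non-empty, pick $c\in E$ and $\lambda\in(0,1)$ with
$y=\lambda x+(1-\lambda)c\notin\overline E$. Then $P_t(y,E)=O(t)$ and
$P_t(c,E)\to1$, so log-concavity gives $P_t(x,E)=O(t^{1/\lambda})$. Finally, if
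$\chi\in C_c^\infty(\Omega)$ equals $1$ near $x$, then (\ref{nojump}) gives
\[-V(x)=L\chi(x)=\lim_{t\downarrow0}(P_t(x,\Omega)-1)/t,\]
which vanishes in the Markov case.
\end{proof}

\section{Admissibility as a necessary condition}\label{necessary}

\begin{theorem}\label{nec}
The generator of a log-concavity preserving semigroup is admissible.
\end{theorem}

\begin{proof}
Let $I\subset\Omega$ be a compact segment. Let $\psi$ be smooth and concave in
a convex neighborhood of $I$, and affine on $I$. Multiplying $e^\psi$ by a
log-concave cutoff, we get a log-concave $f\in C_c^\infty(\Omega)$ that equals
$e^\psi$ near $I$. The function $(\log P_tf-\psi)/t$ is concave on $I$. Letting
$t\downarrow0$, we conclude that
\begin{equation}\label{lcp}
a:D^2\psi+H(\cdot,\nabla\psi)\quad\mbox{is concave on }I.
\end{equation}
The choice $\psi(x)=p\cdot x$ gives (H). In particular
$a[p]=\lim_{R\to\infty}R^{-2}H(\cdot,Rp)$ is concave.

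For (T), let $I$ have distinct endpoints $x$ and $x+v$, and let $p\cdot v=0$.
For $R>0$ and $|\ep|<1$, put
\[\psi(z)=-R\,\frac{(p\cdot(z-x))^2}{1+\ep\,v\cdot(z-x)/|v|^2}.\]
Since $(s,m)\mapsto s^2/m$ is convex for $m>0$, the function $\psi$ is concave
near $I$. At the point $x+\theta v$ we have $\psi=0$, $\nabla\psi=0$ and
$D^2\psi=-2R\,p\otimes p/(1+\ep\theta)$. Write
$\alpha(\theta)=a(x+\theta v)[p]$. Dividing (\ref{lcp}) by $R$ and letting
$R\to\infty$, we find that $\alpha(\theta)/(1+\ep\theta)$ is convex on $[0,1]$.

The case $\ep=0$ shows that the concave function $\alpha$ is affine, say
$\alpha=\alpha_0+\alpha_1\theta$. The second derivative of
$\alpha(\theta)/(1+\ep\theta)$ at $\theta=0$ is then
$2\ep(\ep\alpha_0-\alpha_1)$. This is non-negative for small $\ep$ of both
signs only if $\alpha_1=0$, which is (T).
\end{proof}

\section{A characterization of admissible operators}\label{characterization}

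By (H), the function $V=-H(\cdot,0)$ is convex and each $a[p]$ is concave.
Consequently all coefficients of an admissible operator are locally Lipschitz.
If $n=1$ and $V=0$, then admissibility means precisely that $a$ is concave and
$b$ is affine. In higher dimensions, (T) leaves a finite-dimensional family of
diffusion matrices and drifts.

\begin{theorem}\label{form}
Let $n\geq2$. An operator of the form (\ref{L}) is admissible if and only if
\begin{itemize}
\item[(i)] $a$ is given by (\ref{quad}), and
\item[(ii)] there is $\eta\in\R^n$ such that $b+2a\eta$ is affine and
$H(\cdot,\eta)$ is concave.
\end{itemize}
If $\kappa=0$ or $V=0$, then (ii) holds if and only if $b$ is affine and $V$ is
convex.
\end{theorem}

\begin{remark}
The operator $f\mapsto e_{-\eta}L(e_\eta f)$ has drift $b+2a\eta$ and potential
$-H(\cdot,\eta)$, which explains (ii). The system (\ref{sys}) below and its
solutions are classical in projective differential geometry, compare
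\cite{BM}. We include the short computation.
\end{remark}

\begin{proof}
If (i) holds, then
\begin{equation}\label{ap}
a(x)[p]=A[p]+2(p\cdot\ell)(p\cdot x)-\kappa(p\cdot x)^2.
\end{equation}
This is a concave function of $p\cdot x$, so (T) holds. If (ii) holds as well,
then (H) follows from
\[H(x,\eta+p)=a(x)[p]+(b(x)+2a(x)\eta)\cdot p+H(x,\eta).\]

Conversely, let $L$ be admissible. Condition (T) is inherited by mollifications
of $a$ on smaller convex sets, and the matrices (\ref{quad}) with
$\kappa\in\R$ form a finite-dimensional space. In proving that $a$ belongs to
this space we may therefore assume that $a$ is smooth. By (T), the vector
$W(p)=\nabla_x(a[p])$ is parallel to $p$, that is, $p_jW_k=p_kW_j$. Since
$n\geq2$, the quadratic form $W_k$ is divisible by $p_k$, and the quotient does
not depend on $k$. Thus $W(p)=2(m\cdot p)p$ for some vector field $m$, or
\begin{equation}\label{sys}
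\partial_ka_{ij}=\delta_{ik}m_j+\delta_{jk}m_i.
\end{equation}
For $k\neq l$ it follows that
\[2\partial_lm_k=\partial_k\partial_la_{kk}=0,\qquad
\partial_km_k=\partial_k\partial_la_{kl}=\partial_lm_l.\]
Hence the Jacobian of $m$ is $-\kappa I$, where
$\partial_l\kappa=-\partial_k\partial_lm_k=0$. So $m=\ell-\kappa x$, and
integration of (\ref{sys}) gives (\ref{quad}). Concavity of $a[p]$ forces
$\kappa\geq0$.

If $\kappa=0$, then $a[p]$ is affine, so $b\cdot p-V$ is concave for all $p$.
Thus $b$ is affine and $V$ is convex, and we may take $\eta=0$.

Let $\kappa>0$. If $p\cdot v=0$, then $a[p]$ is constant in the direction $v$.
Hence $Rb\cdot p-V$ is concave in that direction for all real $R$, so
$b\cdot p$ is affine in that direction. We claim that this property forces
$b-(\gamma\cdot x)x$ to be affine for some $\gamma\in\R^n$. As before, we may
assume that $b$ is smooth. Then $\partial_v^2b$ is parallel to $v$, and the
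divisibility argument gives
\[\partial_k\partial_lb_j=\delta_{jk}\gamma_l+\delta_{jl}\gamma_k\]
for a vector field $\gamma$. For $k\neq l$ we get
\[\partial_k\gamma_k=\partial_l\partial_k^2b_l=0,\qquad
2\partial_l\gamma_k=\partial_l\partial_k^2b_k=\partial_k\gamma_l.\]
Interchanging $k$ and $l$ in the last identity shows that
$\partial_l\gamma_k=0$. So $\gamma$ is constant, which proves the claim. Now
(ii) holds with $\eta=\gamma/(2\kappa)$. If in addition $V=0$, then the
quadratic part of $H(\cdot,\eta)$ is $\kappa(\eta\cdot x)^2$, and concavity
forces $\eta=0$.
\end{proof}

\begin{corollary}\label{models}
Let $n\geq2$ and let $L$ be admissible. Assume that $\kappa>0$, or that $a$ is
invertible at some point of $\Omega$. After an affine change of variables, one
of the following holds:
\begin{itemize}
\item[(i)] $a=I$;
\item[(ii)] $x=(y,r)\in\R^{n-1}\times\R$,
$a=\begin{pmatrix}I&2y\\2y^T&4r\end{pmatrix}$ and $\Omega\subset\{r>|y|^2\}$;
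\item[(iii)] $a=\kappa(I-x\otimes x)$ with $\kappa>0$, and
$\Omega\subset B(0,1)$.
\end{itemize}
\end{corollary}

\begin{proof}
Affine changes of variables preserve the form (\ref{quad}) and the value of
$\kappa$. If $\kappa>0$, then a translation makes $\ell=0$. Since
$A\geq\kappa\,x\otimes x$ for all $x$ in an open set, $A$ is positive definite,
and a linear map makes $A=\kappa I$. If $\kappa=0$ and $\ell=0$, we get (i).
Otherwise a linear map makes $\ell=(0,\dots,0,2)$, a translation removes the
last row and column of $A$, and a linear map in $y$ turns the remaining
positive definite block into $I$. The restrictions on the open set $\Omega$
follow from $a\geq0$.
\end{proof}

\begin{remark}
In (ii), $a^{-1}$ is the Euclidean metric of the half-space $\{(y,z):z>0\}$ in
the coordinates $y$ and $r=|y|^2+z^2$. In (iii), it is the metric of a
hemisphere of curvature $\kappa$, projected orthogonally onto its equatorial
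ball. Such matrices are familiar from the theory of polynomial diffusions, see
\cite{FL}.
\end{remark}

\section{Admissibility as a sufficient condition}\label{sufficient}

Let $L$ be admissible. We first note that $\sigma=\sqrt{2a}$ is locally
Lipschitz. If $n=1$, this holds because a non-negative concave function on an
open interval is either positive or identically zero. If $n\geq2$, we use that
a positive semi-definite $C^2$ matrix function on $\R^n$ with bounded second
derivatives has a Lipschitz square root \cite[Theorem~5.2.3]{SV}, applied to
$\chi^2a$ with $\chi\in C_c^\infty(\Omega)$. Thus the equation
\[dX=b(X)\,dt+\sigma(X)\,dW\]
has a unique solution up to the time $\zeta$ by which it has left every compact
subset of $\Omega$. The formula
\[P^0_tf(x)=\mathbb E_x\Big[f(X_t)e^{-\int_0^tV(X_s)\,ds};\ t<\zeta\Big]\]
defines a semigroup satisfying (A1)--(A3), the Dirichlet semigroup of $L$.

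\begin{theorem}\label{suff}
The semigroup $(P_t^0)$ is log-concavity preserving and has generator $L$.
\end{theorem}

\begin{proof}
Let $f\in C_c^\infty(\Omega)$ be log-concave. Let $G$ be a bounded open convex
set with $\supp f\subset G$ and $\overline G\subset\Omega$. For $\ep>0$ the
operator $L+\ep\Delta$ is admissible and uniformly elliptic, with Lipschitz
coefficients on $\overline G$. Moreover, $G$ satisfies the exterior sphere
condition. Hence the problem
\[u_t=(L+\ep\Delta)u\ \mbox{ in }G\times(0,T],\qquad u=0\ \mbox{ on }\partial G,
\qquad u(\cdot,0)=f\]
has a classical solution $u\geq0$ which is continuous on
$\overline G\times[0,T]$, see \cite[Chapter~3]{F}. With the convention $0^0=1$,
the function
\[e^{-t}\big(u(x,t)^\lambda u(y,t)^{1-\lambda}-u(\lambda x+(1-\lambda)y,t)\big)\]
is upper semicontinuous on $\overline G\times\overline G\times[0,1]\times[0,T]$.
It is non-positive if $t=0$, if $\lambda\in\{0,1\}$, or if $x$ or $y$ lies on
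$\partial G$. By Lemma~\ref{three} below, it has no positive maximum elsewhere.
So $u(\cdot,t)$ is log-concave.

It remains to remove $\ep$ and $G$. Fix $t$ and three collinear points of $G$.
Let $G_\rho=\{\dist(\cdot,G)<\rho\}$ for $0<\rho\leq\rho_0$, where
$\overline G_{\rho_0}\subset\Omega$. Extend $b$, $\sigma$ and $V$ from
$\overline G_{\rho_0}$ to bounded Lipschitz functions on $\R^n$. Let $X^\ep$
solve the equation for $X$ with the additional term $\sqrt{2\ep}\,dW'$, where
$W'$ is an independent Brownian motion. By the Feynman--Kac formula and the
first paragraph, applied to $G_\rho$, the function
\[x\mapsto\mathbb E_x\Big[f(X^\ep_t)e^{-\int_0^tV(X^\ep_s)\,ds};\
\max_{s\leq t}\dist(X^\ep_s,G)<\rho\Big]\]
is log-concave on $G_\rho$. As $\ep\to0$, $X^\ep\to X$ uniformly on $[0,t]$ in
probability. Choose $\rho$ which is not an atom of the law of
$\max_{s\leq t}\dist(X_s,G)$ for any of the three starting points. The
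log-concavity inequality for these points then passes to the limit $\ep=0$.
Letting $G$ increase to $\Omega$, we conclude that $P^0_tf$ is log-concave.

By It\^o's formula, $(P_t^0f-f)/t\to Lf$ pointwise for all
$f\in C_c^\infty(\Omega)$. By Theorem~\ref{reg} the convergence is uniform.
\end{proof}

\begin{lemma}\label{three}
Let $L$ be admissible on an open convex set $G$. Let
$u,w\in C^{2,1}(G\times(0,T])$ be non-negative, with $u_t\geq Lu$ and
$w_t\leq Lw$. Then
\[\Phi(x,y,\lambda,t)=e^{-t}\big(w(x,t)^\lambda w(y,t)^{1-\lambda}
-u(\lambda x+(1-\lambda)y,t)\big)\]
does not attain a positive maximum in $G\times G\times(0,1)\times(0,T]$.
\end{lemma}

\begin{proof}
Suppose that it does, at $(x,y,\lambda,t)$. Suppressing $t$, put
\[z=\lambda x+(1-\lambda)y,\quad v=x-y,\quad
M=w(x)^\lambda w(y)^{1-\lambda}.\]
Since $M>u(z)\geq0$, the function $\psi=\log w$ is defined near $x$ and $y$.
The first order conditions in $x$, $y$ and $\lambda$ give a vector $p$ with
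\begin{equation}\label{first}
\nabla\psi(x)=\nabla\psi(y)=p,\qquad\nabla u(z)=Mp,\qquad
\psi(x)-\psi(y)=p\cdot v.
\end{equation}

Let $\xi_x$, $\xi_y$, $\xi_z$ be vectors such that
$\xi_z-\lambda\xi_x-(1-\lambda)\xi_y=\mu v$ for some $\mu\in\R$. Replace
$(x,y,\lambda)$ by $(x+s\xi_x,\,y+s\xi_y,\,\lambda+s\mu)$. Then $z$ becomes
$z(s)=z+s\xi_z+O(s^2)$. By (\ref{first}), $\psi$ has the same tangent plane at
$x$ and at $y$. Hence $\log M$ becomes
\[\log M+p\cdot(z(s)-z)+\frac{s^2}2\Big(\lambda D^2\psi(x)[\xi_x]
+(1-\lambda)D^2\psi(y)[\xi_y]\Big)+o(s^2),\]
while
\[u(z(s))=u(z)+Mp\cdot(z(s)-z)+\frac{s^2}2D^2u(z)[\xi_z]+o(s^2).\]
The terms $Mp\cdot(z(s)-z)$ cancel in $\Phi$, and maximality yields
\begin{equation}\label{second}
D^2u(z)[\xi_z]\geq M\Big(\lambda D^2\psi(x)[\xi_x]
+(1-\lambda)D^2\psi(y)[\xi_y]+(p\cdot\xi_z)^2\Big).
\end{equation}

Let $\pi$ be the orthogonal projection onto $v^\perp$. By (T), the matrix
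$\pi a\pi$ is the same at $x$, $y$ and $z$. Square matrices $S_1,S_2$ with
$S_1S_1^T=S_2S_2^T$ differ by an orthogonal factor on the right. Applying this
to $\pi a^{1/2}$ at the three points, we find $n\times n$ matrices
$S_x,S_y,S_z$ with
\[S_xS_x^T=a(x),\quad S_yS_y^T=a(y),\quad S_zS_z^T=a(z),\quad
\pi S_x=\pi S_y=\pi S_z.\]
We may thus use their $k$th columns as $\xi_x,\xi_y,\xi_z$ in (\ref{second}).
Summation over $k$ gives
\[a(z):D^2u(z)\geq M\big(\Sigma+a(z)[p]\big),\]
where $\Sigma=\lambda\,a(x):D^2\psi(x)+(1-\lambda)\,a(y):D^2\psi(y)$. Now use
$V\geq0$, condition (H) and $\psi_t\leq a:D^2\psi+H(\cdot,\nabla\psi)$ to get
\begin{align*}
u_t(z)&\geq M\big(\Sigma+H(z,p)\big)+V(z)(M-u(z))\\
&\geq M\big(\Sigma+\lambda H(x,p)+(1-\lambda)H(y,p)\big)\\
&\geq M\big(\lambda\psi_t(x)+(1-\lambda)\psi_t(y)\big).
\end{align*}
It follows that $\Phi_t\leq-\Phi<0$, which is impossible at a maximum with
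$t\in(0,T]$.
\end{proof}

\begin{remark}
The examples with non-constant $a$ do not come from jointly log-concave
transition densities. Indeed, by Pr\'ekopa's theorem, such a density would make
the semigroup on $\Omega\times\R$ that acts by $P_t$ in the first variable
log-concavity preserving. Condition (T) for this semigroup, applied to the
points $(x,1)$, $(y,0)$ and the vector $(p,-p\cdot(x-y))$, gives
$a(x)[p]=a(y)[p]$ for all $x$, $y$ and $p$.
\end{remark}

\section{The case of Markov semigroups}\label{markov}

We begin with the whole space, where Kolesnikov's conclusion holds under
(A1)--(A3) alone.

\begin{theorem}\label{OU}
A Markov semigroup on $\R^n$, $n\geq1$, is log-concavity preserving if and only
if it is the semigroup of a possibly degenerate Ornstein--Uhlenbeck process
\[dX=(b_0+BX)\,dt+\sigma\,dW\]
with constant $b_0$, $B$ and $\sigma$.
\end{theorem}

\begin{proof}
Sufficiency is well known, and it is contained in Theorem~\ref{suff}.
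Conversely, by Theorems~\ref{reg} and \ref{nec} the generator $L$ is admissible
and $V=0$. Each $a[p]$ is concave and non-negative on $\R^n$, hence constant.
Then (H) shows that $b$ is affine.

Let $(P^0_t)$ be the Ornstein--Uhlenbeck semigroup of $L$. The operator $L$ is
continuous on the Schwartz space $\mathcal S$, in which $C_c^\infty$ is dense,
so (\ref{forward}) holds for all $f\in\mathcal S$. For $g\in\mathcal S$,
Mehler's formula shows that $s\mapsto P^0_sg$ is a $C^1$ curve in $\mathcal S$
with derivative $LP^0_sg$. Thus $s\mapsto P_sP^0_{t-s}g$ has derivative zero in
the supremum norm, and $P_tg=P_t^0g$.
\end{proof}

We turn to bounded domains. If $n\geq2$ and $V=0$, then by Theorem~\ref{form}
an admissible operator maps the polynomials of degree at most $k$ into
themselves, for every $k$. So $e^{tL}q$ is well defined for every polynomial
$q$.

\begin{theorem}\label{bounded}
Let $n\geq2$, let $\Omega$ be bounded, and let $(P_t)$ be a log-concavity
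preserving Markov semigroup on $\Omega$ with generator $L$. Then
$P_tq=e^{tL}q$ for all polynomials $q$, and one of the following holds.
\begin{itemize}
\item[(i)] The semigroup is the deterministic flow of an affine vector field.
\item[(ii)] The set $\Omega$ is an ellipsoid. In affine coordinates in which it
is the unit ball,
\begin{equation}\label{ball}
Lf=\kappa(I-x\otimes x):D^2f+b\cdot\nabla f,
\end{equation}
where $\kappa>0$, $b$ is affine, and
\begin{equation}\label{inward}
x\cdot b(x)\leq-\kappa(n-1)\quad\mbox{for }|x|=1.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{nojump}), $(P_tq-q)/t\to Lq$ pointwise on $\Omega$ for every
$q\in C^\infty(\R^n)$. Define $h_t$, $a_t$ and $b_t$ as in
Section~\ref{regularity}, but with $U=\Omega$. The concave functions
$h_t(\cdot,p)/t$ converge pointwise, hence locally uniformly. Fix $c\in\Omega$,
and $\rho>0$ so small that the points $y=c-\rho(x-c)$, $x\in\Omega$, lie in a
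compact subset of $\Omega$. Concavity gives, for small $t$,
\[\rho\,h_t(x,p)\leq(1+\rho)h_t(c,p)-h_t(y,p)\leq Ct,\qquad x\in\Omega.\]
Since $P_t1=1$, the Cauchy--Schwarz inequality gives
$h_t(x,p)+h_t(x,-p)\geq0$. Thus $h_t(\cdot,p)=O(t)$ uniformly on $\Omega$.

It follows from (\ref{moments}), as before, that $a_t$ and $b_t$ are uniformly
bounded on $\Omega$. By Taylor's formula, so is $(P_tq-q)/t$. Therefore
$s\mapsto P_sq(x)$ is Lipschitz, and by dominated convergence its right
derivative is $P_sLq(x)$. On polynomials of bounded degree this is a linear
system of ordinary differential equations, so $P_tq=e^{tL}q$.

Consequently, if a polynomial $q$ is non-negative on $\overline\Omega$ and
vanishes at $x_0\in\partial\Omega$, then $Lq(x_0)\geq0$. Let $x_0$ minimize
$p\cdot x$ over $\overline\Omega$, where $p\neq0$ is scaled so that
$l(x)=p\cdot(x-x_0)\leq1$ on $\Omega$. The choice $q=1-(1-l)^k$ gives
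\[k\,b(x_0)\cdot p-k(k-1)\,a(x_0)[p]\geq0\]
for all $k$, so $a(x_0)[p]=0$.

If $\kappa=0$, then by (\ref{ap}) $a[p]$ is an affine function of $p\cdot x$.
It vanishes at the minimum and at the maximum of $p\cdot x$ over
$\overline\Omega$, so $a=0$ and (i) holds. If $\kappa>0$, use the coordinates of
Corollary~\ref{models}(iii). We have shown that $a$ is singular on
$\partial\Omega$. Thus $\partial\Omega$ lies on the unit sphere, and $\Omega$
is the unit ball. The choice $q=1-|x|^2$ gives (\ref{inward}).
\end{proof}

The diffusion in (ii) may reach the unit sphere, in which case
Theorem~\ref{suff} applies only to its killed version. The next result shows
that killing is not needed. Let $D$ be the closed unit ball.

\begin{theorem}\label{gegenbauer}
Let $n\geq1$, and let $L$ be given by (\ref{ball}) with $\kappa>0$ and an affine
$b$ satisfying (\ref{inward}). Then $e^{tL}$ extends to a semigroup of Markov
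kernels $P_t$ on $D$, and $P_tf$ is log-concave for every upper semicontinuous
log-concave function $f$ on $D$.
\end{theorem}

\begin{proof}
We may assume that $\kappa=1$. Let a polynomial $q$ attain its minimum over $D$
at $x$. We claim that $Lq(x)\geq0$. This is clear if $|x|<1$. If $|x|=1$, then
$\nabla q(x)=-\mu x$ with $\mu\geq0$. Differentiating twice along great circles
gives $(I-x\otimes x):D^2q(x)\geq-(n-1)\mu$, and the claim follows from
(\ref{inward}). Hence $e^{tL}q+\ep t$ attains its minimum over $D\times[0,T]$
at $t=0$ for every $\ep>0$, so $e^{tL}q\geq\min_Dq$ on $D$. Since $e^{tL}1=1$,
the operators $e^{tL}$ extend to positive contractions of $C(D)$, which are
given by Markov kernels.

We make two reductions. First, if $f\not\equiv0$, then $\log f$ is the
decreasing limit of the concave Lipschitz functions
$\sup_{y\in D}(\log f(y)-k|x-y|)$. So we may assume that $f$ is continuous and
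positive. Second, the operators associated with $b-\ep x$ converge to $P_t$ on
polynomials, and hence on $C(D)$, as $\ep\downarrow0$. So we may assume that
(\ref{inward}) is strict.

Put $r=1-|x|^2$. Then $Lr=-2(n-|x|^2+x\cdot b)$ is positive on the unit sphere,
and
\[Lr^\theta=\theta r^{\theta-1}\big(Lr-4(1-\theta)|x|^2\big).\]
Fix $\theta\in(0,1)$ so close to $1$ that this is positive near the sphere.
Then $Lr^\theta\geq-C$ in the open ball for some $C\geq0$. Given $T$ and a
small $\ep>0$, choose a polynomial $q$ with $|q-f|\leq\ep$ on $D$, and put
\[u=e^{tL}q,\qquad w=u+\ep(r^\theta-Ct).\]
These functions are positive and continuous on $D\times[0,T]$, and they satisfy
$u_t=Lu$ and $w_t\leq Lw$ in the open ball.

Suppose that the function $\Phi$ of Lemma~\ref{three} has a positive maximum
over $D\times D\times[0,1]\times[0,T]$, attained at a point with
$\lambda\in(0,1)$. Then $|x|<1$. Indeed, if $|x|=1$, replacing $x$ by $(1-s)x$
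would increase the first term of $\Phi$ by an amount of order $s^\theta$ and
change the second by $O(s)$. Likewise $|y|<1$, so Lemma~\ref{three} shows that
$t=0$. Thus a positive maximum is attained where $t=0$ or $\lambda\in\{0,1\}$.
On that set the supremum of $\Phi$ tends to $0$ with $\ep$, because $f$ is
positive, continuous and log-concave. Since $u$ and $w$ tend uniformly to
$P_tf$, the theorem follows.
\end{proof}

\begin{corollary}\label{sphere}
Let $1\leq n\leq N$, and let $\Pi:S^N\to D$ be the projection of the unit
sphere of $\R^{N+1}$ onto the first $n$ coordinates. If $f$ is upper
semicontinuous and log-concave on $D$, then
\[e^{t\Delta_{S^N}}(f\circ\Pi)=f_t\circ\Pi\]
with $f_t$ log-concave on $D$ for all $t\geq0$. Moreover, for $n\geq2$, a
bounded open convex set in $\R^n$ carries a non-deterministic log-concavity
preserving Markov semigroup if and only if it is an ellipsoid.
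\end{corollary}

\begin{proof}
On $S^N$ we have $\Delta x_i=-Nx_i$ and
$\nabla x_i\cdot\nabla x_j=\delta_{ij}-x_ix_j$. Thus
$\Delta_{S^N}(q\circ\Pi)=(Lq)\circ\Pi$, where $L$ is given by (\ref{ball}) with
$\kappa=1$ and $b=-Nx$, and Theorem~\ref{gegenbauer} applies. The set
$\Pi^{-1}(\partial D)$ has measure zero, so the resulting kernels form a Markov
semigroup on the open ball. The converse is Theorem~\ref{bounded}.
\end{proof}

\begin{remark}
For $n=N$, the semigroup of Corollary~\ref{sphere} is the heat semigroup of a
hemisphere with Neumann boundary conditions. By Theorem~\ref{suff} the
Dirichlet heat semigroup of the hemisphere, which has the same generator,
preserves log-concavity in these coordinates as well. So does the Dirichlet
heat semigroup of every subdomain of the hemisphere whose projection is convex.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity
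solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997),
265--288.

\bibitem{BM} A. V. Bolsinov and V. S. Matveev, Geometrical interpretation of
Benenti systems, \emph{J. Geom. Phys.} 44 (2003), 489--506.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for
log concave functions, and with an application to the diffusion equation,
\emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CQS} A. Colesanti, L. Qin and P. Salani, Log-concavity of solutions of
parabolic equations related to the Ornstein--Uhlenbeck operator and
applications, arXiv:2601.07426.

\bibitem{ET1} E. Ekstr\"om and J. Tysk, Convexity preserving jump-diffusion
models for option pricing, \emph{J. Math. Anal. Appl.} 330 (2007), 715--728.

\bibitem{ET2} E. Ekstr\"om and J. Tysk, Convexity theory for the term structure
equation, \emph{Finance Stoch.} 12 (2008), 117--147.

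\bibitem{FL} D. Filipovi\'c and M. Larsson, Polynomial diffusions and
applications in finance, \emph{Finance Stoch.} 20 (2016), 931--972.

\bibitem{F} A. Friedman, \emph{Partial Differential Equations of Parabolic
Type}, Prentice-Hall, 1964.

\bibitem{GK} A. Greco and B. Kawohl, Log-concavity in some parabolic problems,
\emph{Electron. J. Differential Equations} 1999, No.~19, 1--12.

\bibitem{IST} K. Ishige, P. Salani and A. Takatsu, Characterization of
$F$-concavity preserved by the Dirichlet heat flow, arXiv:2207.13449.

\bibitem{ITT} K. Ishige, A. Takatsu and H. Tokunaga, Non-preservation of
concavity properties by the Dirichlet heat flow on Riemannian manifolds,
arXiv:2405.03982.

\bibitem{JT} S. Janson and J. Tysk, Preservation of convexity of solutions to
parabolic equations, \emph{J. Differential Equations} 206 (2004), 182--226.

\bibitem{KM} Y.-H. Kim and E. Milman, A generalization of Caffarelli's
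contraction theorem via (reverse) heat flow, \emph{Math. Ann.} 354 (2012),
827--862.

\bibitem{Kol} A. V. Kolesnikov, On diffusion semigroups preserving the
log-concavity, \emph{J. Funct. Anal.} 186 (2001), 196--205.

\bibitem{Kor} N. J. Korevaar, Convex solutions to nonlinear elliptic and
parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 32 (1983),
603--614.

\bibitem{LM} P.-L. Lions and M. Musiela, Convexity of solutions of parabolic
equations, \emph{C. R. Math. Acad. Sci. Paris} 342 (2006), 915--921.

\bibitem{P} A. Pr\'ekopa, On logarithmic concave measures and functions,
\emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional
Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
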